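\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\T{\mathbb{T}}
\newcommand\HH{\mathbf{H}}
\newcommand\II{\mathbf{I}}

\begin{document}

\title{A sharp density condition for patterns in weakly stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_k\subset\N$ be weakly stable sets that are uniformly distributed in short intervals, with densities $\delta_1,\dots,\delta_k>0$. We show that the pattern $n+1\in A_1,\dots,n+k\in A_k$ has positive lower density whenever $\delta_1+\dots+\delta_k>k-2$, and we give an explicit lower bound for its logarithmic density. The constant $k-2$ is best possible for every $k\ge3$. Tao and Ter\"av\"ainen proved positivity under this condition for $k=3$, and for $k\ge4$ they needed each $\delta_i$ to exceed a threshold of the form $1-1/(k-\frac43+o(1))$. Our result lowers that threshold to $1-2/k$. We also show that the optimal common threshold is $1-k^{-1+o(1)}$, which determines the exponent in a question of theirs. The main tool is an extension of Pollard's inequality from three sets to any number of sets, proved by the polynomial method and transferred to nilsystems.
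\end{abstract}

\maketitle

\section{Introduction}

Given sets $A_1,\dots,A_k\subset\N=\{1,2,\dots\}$, consider the set
\[
(A_1-1)\cap\dots\cap(A_k-k)=\{n\in\N: n+1\in A_1,\dots,n+k\in A_k\}.
\]
If the $A_i$ have densities $\delta_i$, the union bound shows that this set has positive lower density once $\delta_1+\dots+\delta_k>k-1$. For arbitrary sets nothing more is true. One can do better when membership in each $A_i$ behaves predictably under multiplication by a fixed prime, as happens for sets defined by the size or the number of prime factors. Hildebrand \cite{hil85,hil89} proved results of this kind by elementary methods, and Tao and Ter\"av\"ainen \cite{tt} obtained further ones using ergodic theory.

In this paper we show that, in the setting of \cite{tt}, the constant $k-1$ can be replaced by $k-2$ for all $k$, and by nothing smaller. We start with a concrete consequence.

\subsection{Largest prime factors of consecutive integers}

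Let $P^+(n)$ be the largest prime factor of $n$, and let $\rho$ be the Dickman function. The joint distribution of $P^+(n)$ and $P^+(n+1)$ was found in logarithmic density by Ter\"av\"ainen \cite{tera}, and a recent preprint \cite{openai} obtains it in natural density. For longer strings we prove the following.

\begin{theorem}[Strings with large or small prime factors]\label{thm:primes}
Let $k\ge3$.
\begin{itemize}
\item[(i)] If $0<\gamma<1$ and $\rho(1/\gamma)<2/k$, then the set of $n$ with $P^+(n+i)>n^\gamma$ for all $1\le i\le k$ has positive lower density. Its lower logarithmic density is at least $(1-\frac k2\rho(1/\gamma))^2$.
\item[(ii)] If $e^{-2/k}<\beta<1$, then the set of $n$ with $P^+(n+i)<n^\beta$ for all $1\le i\le k$ has positive lower density. Its lower logarithmic density is at least $(1-\frac k2\log\frac1\beta)^2$.
\end{itemize}
\end{theorem}

For $k=4$ and $k=5$, part (i) allows any $\gamma<e^{-1/2}=0.6065\ldots$ and any $\gamma<e^{-3/5}=0.5488\ldots$, respectively. The corresponding exponents in \cite[Theorem 1.13]{tt} are $0.5322$ and $0.4804$.

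\subsection{Results on weakly stable sets}

We recall the two hypotheses used in \cite{tt}. Our notation for averages and densities is explained in Subsection \ref{sub:not}.

\begin{definition}[Stability]
A set $A\subset\N$ is \emph{weakly stable} if there are sets $B_x\subset\N$, $x\ge1$, such that
\[
\lim_{x\to\infty}\E_{n\le x}1_{p\nmid n}|1_A(n)-1_{B_x}(pn)|=0
\]
for each prime $p$. It is \emph{stable} if $\E_{n\le x}|1_A(n)-1_A(pn)|\to0$ for each prime $p$. Stable sets are weakly stable.
\end{definition}

\begin{definition}[Uniform distribution]
A set $A\subset\N$ is \emph{uniformly distributed in short intervals with density $\delta$} if for each $q\in\N$
\begin{equation}\label{ud}
\lim_{H\to\infty}\limsup_{x\to\infty}\E_{n\le x}\big|\E_{h\le H}1_A(n+qh)-\delta\big|=0.
\end{equation}
\end{definition}

Splitting $n$ into residue classes modulo $q$ shows that \eqref{ud} is equivalent to \cite[Definition 1.7]{tt}.

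Hildebrand \cite{hil89} showed that $d_-((A-1)\cap\dots\cap(A-k))>0$ for a single stable set $A$ with $d_-(A)>1-\frac1{k-1}$, without assuming \eqref{ud}. For weakly stable sets $A_i$ that satisfy \eqref{ud} with densities $\delta_i>0$, Tao and Ter\"av\"ainen \cite[Theorems 1.8 and 1.10]{tt} proved that
\begin{equation}\label{pos}
d_-((A_1-1)\cap\dots\cap(A_k-k))>0
\end{equation}
in two cases. The first is that $k=3$ and $\delta_1+\delta_2+\delta_3>1$. The second is that $k\ge4$ and all the $\delta_i$ exceed an explicit constant $c_k$, where
\[
c_4=0.6306\ldots,\qquad c_5=0.7315\ldots,\qquad c_k=1-\frac1{k-\frac43+o(1)}.
\]
We know of no later improvement to these constants.

To state our result, for $\delta_1,\dots,\delta_k\in[0,1]$ write
\[
\sigma=\delta_1+\dots+\delta_k-(k-2),\qquad \delta_*=\min_i\delta_i,
\]
and define
\begin{equation}\label{Phi}
\Phi(\delta_1,\dots,\delta_k)=\Big(\frac\sigma2\Big)_+^2-\Big(\frac\sigma2-\delta_*\Big)_+^2
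=\begin{cases}0,&\sigma\le0,\\ \sigma^2/4,&0\le\sigma\le2\delta_*,\\ \delta_*(\sigma-\delta_*),&\sigma\ge2\delta_*.\end{cases}
\end{equation}
The function $\Phi$ is Lipschitz, and it is positive when $\sigma>0$ and $\delta_*>0$. For $k\ge3$ we have $\Phi(1-\eps,\dots,1-\eps)=(1-k\eps/2)_+^2$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\ge3$, and let $h_1,\dots,h_k\in\N$ be distinct. Let $A_1,\dots,A_k\subset\N$ be weakly stable and uniformly distributed in short intervals with densities $\delta_1,\dots,\delta_k>0$. If
\[
\delta_1+\dots+\delta_k>k-2,
\]
then the set $S=(A_1-h_1)\cap\dots\cap(A_k-h_k)$ satisfies
\[
d_-(S)>0\qquad\text{and}\qquad d_-^{\log}(S)\ge\Phi(\delta_1,\dots,\delta_k).
\]
\end{theorem}

In particular, $c_k$ may be replaced by $1-2/k$. This is $1/2$ for $k=4$ and $3/5$ for $k=5$. For large $k$ it doubles, asymptotically, the permitted density of the complements $\N\setminus A_i$.

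The obstructions given in \cite[Remark 2.5 and Section 5]{tt} concern an auxiliary ergodic statement, and are not shown there to come from weakly stable sets. Ours do. Call a set \emph{regular of density $\delta$} if it is stable and uniformly distributed in short intervals with density $\delta$.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] For all $\delta_1,\delta_2,\delta_3\in(0,1]$ there are regular sets $A_i$ of densities $\delta_i$ such that
\[
d((A_1-1)\cap(A_2-2)\cap(A_3-3))=\Phi(\delta_1,\delta_2,\delta_3).
\]
Consequently, for every $k\ge3$, \eqref{pos} can fail when $\delta_1+\dots+\delta_k=k-2$.
\item[(ii)] For $k\in\{3,4,6\}$ there are distinct $h_1,\dots,h_k\in\N$ with the following property. For each $0<\eps<1$ there are regular sets $A_i$ of density $1-\eps$ with $d(\bigcap_i(A_i-h_i))=(1-k\eps/2)_+^2$.
\item[(iii)] For each $0<\eps<1$ there are $k$, distinct $h_1,\dots,h_k\in\N$, and regular sets $A_i$ of densities $\delta_i\ge1-\eps$, such that $\delta_1+\dots+\delta_k>k-4$ and $d(\bigcap_i(A_i-h_i))=0$.
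\end{itemize}
\end{theorem}

Now let $c_k^*$ be the infimum of those $c$ for which \eqref{pos} holds for all weakly stable sets that are uniformly distributed in short intervals with densities $\delta_1,\dots,\delta_k>c$. The two theorems above give $c_3^*=1/3$. For the ergodic version of this threshold, Tao and Ter\"av\"ainen \cite[Section 5]{tt} proved the lower bound $1-2/\lfloor\sqrt k\rfloor$. They asked whether its distance from $1$ is about $1/k$, about $1/\sqrt k$, or in between.

\begin{theorem}[The common threshold]\label{thm:equal}
For all sufficiently large $k$,
\[
\frac2k\le1-c_k^*\ll\frac{\log k}{k\log\log\log k}.
\]
\end{theorem}

The proof gives the same bounds for the ergodic version. Thus the exponent of $k$ is $-1$. We have not been able to decide whether $k(1-c_k^*)$ is bounded, and we do not determine $c_k^*$ exactly for any $k\ge4$.

\subsection{Proof strategy}

Section \ref{sec:corr} follows \cite{tt}. We use Tao's entropy decrement argument \cite{tao,tt-elliott} to reduce Theorem \ref{thm:main} to a lower bound for averages
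\[
\E_{d\le N}\int_X T^dF_1\cdot T^{2d}F_2\cdots T^{kd}F_k\,d\mu .
\]
In \cite{tt} such averages are estimated through correlations of at most three of the $F_i$. These are governed by the Kronecker factor, where an inequality of Pollard type \cite{pollard} is available. We treat all $k$ functions at once.

In Section \ref{sec:pollard} we prove that for sets $B_i\subset\F_p$ of densities $\delta_i$, the proportion of pairs $(u,v)$ with $u+iv\in B_i$ for all $i\le k$ is at least $\Phi(\delta_1,\dots,\delta_k)-O_k(1/p)$. The closest earlier argument is due to Shakan \cite{shakan}. He applied a Wronskian to the top-degree part of a R\'edei polynomial \cite{redei} in order to find a large gap in a dilate of a set, and remarked that the argument extends to point sets with a small projection. That method produces one pair $(u,v)$, whereas we need a positive proportion of them. To count the pairs we bound the number of zeros of the R\'edei polynomial by the colength of a homogeneous ideal, and compute the colength from the syzygies of the ideal. The colength formula (see \cite[Proposition 2.2]{teixeira}) and the control of such syzygies by estimates of Mason type (Monsky \cite{monsky}) come from Hilbert--Kunz theory. We prove both in the form needed.

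In Section \ref{sec:erg} we transfer the inequality to measure-preserving systems. The Host--Kra theorem \cite{hk} reduces matters to a connected nilmanifold, which we approximate by orbits of prime period. Periodic orbits on nilmanifolds were used for a similar purpose by Candela and Sisask \cite{cs}.

In Section \ref{sec:obs} we build regular sets from phases $\tau\log n$ with $\tau$ large. This device comes from the counterexample of Matom\"aki, Radziwi\l\l\ and Tao \cite{mrt} to the original form of Elliott's conjecture, whose local statistics were studied in \cite{glr}. It reduces Theorem \ref{thm:sharp} and the upper bound in Theorem \ref{thm:equal} to problems about covering a two-dimensional torus by strips. Theorem \ref{thm:primes} is deduced in Section \ref{sec:apps}.

\subsection{Notation}\label{sub:not}

The letter $p$ always denotes a prime. We write $\E_{n\in I}f(n)$ for the mean of $f$ over a finite set $I$, and $\E^{\log}_{n\in I}f(n)$ for the mean with weights $1/n$. For $S\subset\N$ we put
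\[
d_-(S)=\liminf_{x\to\infty}\E_{n\le x}1_S(n),\qquad d_-^{\log}(S)=\liminf_{x\to\infty}\E^{\log}_{n\le x}1_S(n),
\]
and we write $d(S)$ for the natural density when it exists. We set $y_+=\max(y,0)$ and $\T=\R/\Z$. The fractional part of $y$ is $\{y\}$, and its distance to $\Z$ is $\|y\|$. The Haar measure of $I\subset\T$ is $|I|$.

A \emph{system} $(X,\mu,T)$ is a standard probability space with an invertible measure-preserving map. We write $T^nF=F\circ T^n$, and $\mathcal I_q$ is the $\sigma$-algebra of $T^q$-invariant sets. Shannon entropy and mutual information, with natural logarithms, are denoted by $\HH$ and $\II$. Statements in \cite{tt} are numbered as in the arXiv version.

\section{A correspondence principle}\label{sec:corr}

It suffices to prove Theorem \ref{thm:main} when $h_i=i$. Indeed, we may assign the set $\N$ to each unused shift up to $\max_ih_i$, and this changes none of $S$, $\sigma$ and $\delta_*$. So let $S=(A_1-1)\cap\dots\cap(A_k-k)$, and put
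\[
\kappa=\liminf_{\omega\to\infty}\ \liminf_{x\to\infty}\ \E^{\log}_{x/\omega<n\le x}1_S(n).
\]
The next result is a quantitative form of \cite[Theorem 2.2]{tt}. Since that theorem is stated only for patterns of lower density zero, we include a proof.

\begin{theorem}[Correspondence principle]\label{thm:corr}
Let $A_1,\dots,A_k$ be weakly stable and uniformly distributed in short intervals with densities $\delta_1,\dots,\delta_k$. Then there are a system $(X,\mu,T)$ and measurable functions $F_1,\dots,F_k\colon X\to\{0,1\}$ such that
\begin{equation}\label{mean}
\E(F_i\mid\mathcal I_q)=\delta_i\quad\text{for all }1\le i\le k\text{ and }q\in\N,
\end{equation}
and
\begin{equation}\label{kappa}
\kappa=\lim_{P\to\infty}\E^{\log}_{p\le P}\int_X\prod_{i=1}^kT^{ip}F_i\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
Let $B_{x,i}$ be the sets witnessing the weak stability of $A_i$. Choose $\omega_l\to\infty$, and then $x_l$ sufficiently large in terms of $\omega_l$ and $l$, and write $\E_l$ for $\E^{\log}_{x_l/\omega_l<n\le x_l}$. We can arrange that $x_l/\omega_l\to\infty$, that $\E_l1_S\to\kappa$, and that
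\begin{equation}\label{ws}
\E_l1_{p\nmid n}|1_{A_i}(n)-1_{B_{x_l,i}}(pn)|\to0
\end{equation}
for each $p$ and $i$. For fixed $h$ and $p$, uniformly over functions $g$ bounded by $1$, we have
\begin{equation}\label{inv}
\E_lg(n+h)=\E_lg(n)+o(1),\qquad \E_lg(pn)=\E_l\,p1_{p\mid n}g(n)+o(1).
\end{equation}
Also, for a fixed bounded $g\ge0$, partial summation gives
\begin{equation}\label{ps}
\limsup_{l\to\infty}\E_lg(n)\le\limsup_{x\to\infty}\E_{n\le x}g(n).
\end{equation}

Put $\mathbf a(n)=(1_{A_i}(n))_{i\le k}$ and $\mathbf b_l(n)=(1_{B_{x_l,i}}(n))_{i\le k}$, with both equal to zero for $n\le0$. Let
\[
X=(\{0,1\}^k)^\Z\times\prod_p\Z/p\Z,
\]
with coordinates $(z_m)_{m\in\Z}$ and $(r_p)_p$. Let $T$ replace $z_m$ by $z_{m+1}$ and $r_p$ by $r_p+1$. After passing to a subsequence, the distribution under $\E_l$ of the point $((\mathbf b_l(n+m))_m,(n\bmod p)_p)$ converges weakly to a measure $\mu$ on $X$. We may assume that the distribution of $(\mathbf a(n+m))_m$ converges too. By \eqref{inv}, $\mu$ is $T$-invariant. In particular the $r_p$ are independent and uniformly distributed.

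We claim that for every $H$ and every $G\colon(\{0,1\}^k)^H\to[0,1]$,
\begin{equation}\label{identity}
\lim_{l\to\infty}\E_lG(\mathbf a(n+1),\dots,\mathbf a(n+H))=\lim_{P\to\infty}\E^{\log}_{p\le P}\int_XG(z_p,z_{2p},\dots,z_{Hp})\,d\mu.
\end{equation}
By \eqref{ws} and \eqref{inv}, for each $p$ the left-hand side equals
\[
\int_Xp1_{r_p=0}\,G(z_p,\dots,z_{Hp})\,d\mu+O(H/p).
\]
Put $\Delta_p=\int_X(p1_{r_p=0}-1)G(z_p,\dots,z_{Hp})\,d\mu$. By the Cauchy--Schwarz inequality and the divergence of $\sum_p1/p$, the claim will follow from
\begin{equation}\label{dec}
\sum_p\frac{\Delta_p^2}p<\infty.
\end{equation}

For $j\ge1$ let $Y_j=(r_p)_{2^{j-1}<p\le2^j}$ and $Z_j=(z_m)_{1\le m\le(H+1)2^j}$, and set $I_j=\II(Z_j:Y_j\mid Y_{<j})$. The block $Z_{j+1}$ consists of $Z_j$ and a translate of $Z_j$, and translation merely permutes the values of $Y_{\le j}$. Hence
\[
\HH(Z_{j+1}\mid Y_{\le j})\le2\HH(Z_j\mid Y_{\le j})=2\HH(Z_j\mid Y_{<j})-2I_j.
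\]
Dividing by $2^{j+1}$ and telescoping, we get $\sum_j2^{-j}I_j<\infty$. The chain rule and the independence of the $r_p$ give
\[
I_j\ge\sum_{2^{j-1}<p\le2^j}\II(Z_j:r_p).
\]
For $2^{j-1}<p\le2^j$, consider the $[0,1]$-valued function
\[
\sum_{m=1}^p1_{r_p+m=0}\,G(z_{m+p},\dots,z_{m+Hp})
\]
of $(Z_j,r_p)$. By $T$-invariance, its expectations under the joint law and under the product of the marginal laws differ by $\Delta_p$. Pinsker's inequality therefore gives $\Delta_p^2\le\frac12\II(Z_j:r_p)$. This proves \eqref{dec}, and hence \eqref{identity}.

Let $F_i$ be the $i$th component of $z_0$. Then \eqref{kappa} is a special case of \eqref{identity}. Conditional expectation is a contraction on $L^1$, so for all $p$, $q$ and $H$ we have
\[
\|\E(F_i\mid\mathcal I_q)-\delta_i\|_{L^1}\le\int_X\big|\E_{h\le H}T^{pqh}F_i-\delta_i\big|\,d\mu .
\]
Averaging over $p$ and using \eqref{identity} and \eqref{ps}, we obtain
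\[
\|\E(F_i\mid\mathcal I_q)-\delta_i\|_{L^1}\le\limsup_{x\to\infty}\E_{n\le x}\big|\E_{h\le H}1_{A_i}(n+qh)-\delta_i\big|.
\]
Letting $H\to\infty$ and applying \eqref{ud} gives \eqref{mean}.
\end{proof}

For bounded functions on a system, write
\[
\Lambda(F_1,\dots,F_k)=\lim_{N\to\infty}\E_{d\le N}\int_X\prod_{i=1}^kT^{id}F_i\,d\mu.
\]
The limit exists by \cite{hk}. In Section \ref{sec:erg} we prove the following.

\begin{theorem}[Main theorem, ergodic version]\label{thm:erg}
Let $k\ge3$, let $(X,\mu,T)$ be a system, and let $F_1,\dots,F_k\colon X\to[0,1]$ be measurable functions satisfying \eqref{mean}. Then
\[
\Lambda(F_1,\dots,F_k)\ge\Phi(\delta_1,\dots,\delta_k).
\]
\end{theorem}

To pass from primes to integers we quote \cite[Proposition 2.6]{tt}.

\begin{proposition}[Limit formula]\label{prop:limit}
For bounded functions $F_1,\dots,F_k$ on a system, and with $W=\prod_{p\le w}p$, one has
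\[
\lim_{P\to\infty}\E^{\log}_{p\le P}\int_X\prod_{i=1}^kT^{ip}F_i\,d\mu
=\lim_{w\to\infty}\lim_{P\to\infty}\E^{\log}_{d\le P:\,(d,W)=1}\int_X\prod_{i=1}^kT^{id}F_i\,d\mu .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:erg}]
Take the system from Theorem \ref{thm:corr}, and abbreviate $\Phi=\Phi(\delta_1,\dots,\delta_k)>0$. For any $W\in\N$ and $b\in\Z$, the functions $T^{ib}F_i$ satisfy \eqref{mean} in the system $(X,\mu,T^W)$. By Theorem \ref{thm:erg}, the limiting average of $\int_X\prod_iT^{id}F_i\,d\mu$ over $d\equiv b\pmod W$ is at least $\Phi$. The logarithmic average has the same limit. Now \eqref{kappa} and Proposition \ref{prop:limit} give $\kappa\ge\Phi$.

Thus for each $0<\eta<\Phi$ there is $\omega>1$ such that $\E^{\log}_{x/\omega<n\le x}1_S(n)\ge\Phi-\eta$ for all large $x$. Since $1/n\le\omega/x$ in this range,
\[
d_-(S)\ge(\Phi-\eta)\frac{\log\omega}\omega>0.
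\]
Summing over the intervals $(x/\omega^{j+1},x/\omega^j]$ gives $d_-^{\log}(S)\ge\Phi-\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{A Pollard-type inequality for $k$ sets}\label{sec:pollard}

\begin{theorem}\label{thm:finite}
Let $k\ge3$, let $h_1,\dots,h_k\in\F_p$ be distinct, and let $B_1,\dots,B_k\subset\F_p$. Suppose that $s=\sum_i|B_i|-(k-2)p$ is positive, and put
\[
r=\min\Big(|B_1|,\dots,|B_k|,\frac{s-k+2}2\Big).
\]
Then there are at least $r(s-r)$ pairs $(u,v)\in\F_p^2$ such that $u+h_iv\in B_i$ for all $i$.
\end{theorem}

\begin{proof}
Let $n_i=p-|B_i|$ and $n=\sum_in_i=2p-s$. If $n=0$ the claim is trivial, so assume $0<n<2p$. In the graded ring $\mathcal R=\F_p[u,v]$, put
\[
R=\prod_{i=1}^k\prod_{w\notin B_i}(u+h_iv-w),\qquad f=\prod_{i=1}^k(u+h_iv)^{n_i}.
\]
Thus $f$ is the top-degree part of $R$, and the pairs to be counted are the points of $\F_p^2$ at which $R$ does not vanish.

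The ring $\mathcal R/(u^p-u,v^p-v)$ is the ring of all functions $\F_p^2\to\F_p$. Hence the number of zeros of $R$ is
\begin{equation}\label{degen}
\dim\mathcal R/(u^p-u,v^p-v,R)\le\dim\mathcal R/(u^p,v^p,f).
\end{equation}
To see the inequality, take homogeneous polynomials that form a basis of the quotient on the right. By induction on the degree, they span the quotient on the left.

By Hilbert's syzygy theorem, the module of relations among $u^p$, $v^p$ and $f$ is graded free of rank two. So there is an exact sequence
\[
0\to\mathcal R(-m_1)\oplus\mathcal R(-m_2)\to\mathcal R(-p)^2\oplus\mathcal R(-n)\to\mathcal R\to\mathcal R/(u^p,v^p,f)\to0
\]
with $m_1\le m_2$. The Hilbert series of the last term is
\[
\frac{1-2z^p-z^n+z^{m_1}+z^{m_2}}{(1-z)^2},
\]
and it is a polynomial. Differentiating the numerator once and twice at $z=1$, we find that $m_1+m_2=2p+n$, and that the dimension of the quotient is $\frac12(m_1^2+m_2^2-2p^2-n^2)$. Write $m_j=n+r_j$. Then $r_1+r_2=s$, and the dimension equals $p^2-r_1r_2$. By \eqref{degen}, there are at least
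\[
r_1r_2=r_1(s-r_1)
\]
pairs of the required kind. Since $r_1\le s/2$ and $y(s-y)$ is increasing for $y\le s/2$, it remains to prove that $r_1\ge r$.

Take a nonzero relation of degree $m_1$, say
\[
Cf=Uu^p+Vv^p.
\]
Here $C$ is homogeneous of degree $r_1$, and $U,V$ are homogeneous of degree $e=m_1-p\le n/2<p$. We have $C\ne0$, since otherwise $v^p\mid U$ and the relation would be zero. Hence $U$ and $V$ are not both zero. Let $a=U(u,1)$, $b=V(u,1)$ and $g=(Cf)(u,1)=au^p+b$. Since $u^p$ has derivative zero,
\[
ab'-a'b=ag'-a'g.
\]

Suppose first that this polynomial is nonzero. The right-hand side is divisible by $(u+h_i)^{n_i-1}$ for each $i$ with $n_i\ge1$, so it has degree at least $n-k$. The left-hand side has degree at most $2e-2$, because its coefficient of $u^{2e-1}$ cancels. Thus $2(n+r_1-p)-2\ge n-k$, which says that $r_1\ge(s-k+2)/2$.

Suppose instead that $ab'-a'b=0$. Then $a$ and $b$ are linearly dependent over $\F_p$. Otherwise their span would have a basis of two polynomials with distinct degrees less than $p$, and the Wronskian of such a pair has nonzero leading coefficient. So $U=\alpha D$ and $V=\beta D$ for some form $D$ and some $(\alpha,\beta)\in\F_p^2\setminus\{0\}$, and
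\[
Cf=D\,(\alpha u+\beta v)^p.
\]
No linear form divides $f$ to an order greater than $\max_in_i$. Hence $r_1=\deg C\ge p-\max_in_i=\min_i|B_i|$.

In both cases $r_1\ge r$, as required.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $p\ge k\ge3$, and let $f_1,\dots,f_k\colon\F_p\to[0,1]$ have means $\delta_1,\dots,\delta_k$. Then
\[
\E_{u,v\in\F_p}\prod_{i=1}^kf_i(u+iv)\ge\Phi(\delta_1,\dots,\delta_k)-O_k(p^{-1/2}).
\]
\end{corollary}

\begin{proof}
For indicator functions, Theorem \ref{thm:finite} gives this with error $O_k(1/p)$. In general, place $w$ in a random set $B_i$ with probability $f_i(w)$, independently for all pairs $(i,w)$. The expectation of $\prod_i1_{B_i}(u+iv)$ is $\prod_if_i(u+iv)$, and the expectation of $\big||B_i|/p-\delta_i\big|$ is $O(p^{-1/2})$. The claim follows because $\Phi$ is Lipschitz.
\end{proof}

\section{The ergodic main theorem}\label{sec:erg}

In this section we prove Theorem \ref{thm:erg}. We shall use the bound
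\begin{equation}\label{lip}
|\Lambda(F_1,\dots,F_k)-\Lambda(F_1',\dots,F_k')|\le\sum_{i=1}^k\|F_i-F_i'\|_{L^1},
\end{equation}
valid for functions with values in $[0,1]$.

\subsection{Reduction to an ergodic nilsystem}

By the pointwise ergodic theorem, \eqref{mean} says that $\E_{h\le H}T^{qh}F_i\to\delta_i$ almost everywhere, for all $i$ and $q$. This property passes to almost every ergodic component. By dominated convergence, we may therefore assume that $X$ is ergodic.

By the theorem of Host and Kra \cite[Theorems 10.1 and 12.1]{hk}, $X$ has a factor which is an inverse limit of $(k-1)$-step nilsystems, and $\Lambda$ is unchanged when each $F_i$ is replaced by its conditional expectation on this factor. Conditional expectation on any factor commutes with $T$, so it preserves \eqref{mean}. It also preserves the range $[0,1]$. By \eqref{lip} and martingale convergence, we may assume that $X$ is an ergodic $(k-1)$-step nilsystem. That is, $X=G/\Gamma$, where $G$ is a nilpotent Lie group of step at most $k-1$ and $\Gamma$ is a discrete cocompact subgroup; $\mu$ is Haar measure, and $T$ is translation by some $t\in G$.

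\subsection{Reduction to a connected nilmanifold}

The space $X$ has finitely many connected components, say $M$, and $T$ permutes them cyclically. Let $X_0$ be the component of the identity coset. With its normalised measure and the map $T^M$, it is an ergodic nilsystem.

Split $X$ into its components and $d$ into residue classes modulo $M$. This expresses $\Lambda(F_1,\dots,F_k)$ as the average, over $0\le a,b<M$, of
\[
\Lambda(T^{a+b}F_1,T^{a+2b}F_2,\dots,T^{a+kb}F_k),
\]
computed in the system $(X_0,T^M)$. By \eqref{mean} with $q=M$, the function $T^{a+ib}F_i$ has mean $\delta_i$ on $X_0$. So it suffices to prove the following.

\begin{proposition}\label{prop:nil}
Let $(X,\mu,T)$ be an ergodic $(k-1)$-step nilsystem with $X$ connected. If $F_i\colon X\to[0,1]$ are measurable and $\int_XF_i\,d\mu=\delta_i$, then $\Lambda(F_1,\dots,F_k)\ge\Phi(\delta_1,\dots,\delta_k)$.
\end{proposition}

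\subsection{Periodic orbits}

Write $X=G/\Gamma$ and let $T$ be translation by $t$. Let $G^0$ be the identity component of $G$. Since $X$ is connected, $G^0$ acts transitively on it. We may thus assume that $G$ is generated by $G^0$ and $t$, and we have $G=G^0\Gamma$. We use two standard facts about such ergodic nilsystems, both of which can be found in \cite[Sections 4 and 5]{bhk}. The second goes back to Ziegler \cite{ziegler}.
\begin{itemize}
\item[(N1)] For $j\ge2$, the $j$th term $G_j$ of the lower central series of $G$ is closed and connected, and $\Gamma\cap G_j$ is cocompact in $G_j$.
\item[(N2)] There is a closed subgroup $\widetilde G\le G^k$, the Hall--Petresco group, that contains $(g,g,\dots,g)$ and $(g,g^2,\dots,g^k)$ for every $g\in G$. The orbit $\widetilde X\subset X^k$ of $(\Gamma,\dots,\Gamma)$ under $\widetilde G$ is closed. It carries exactly one probability measure $\widetilde\mu$ that is invariant under both $T\times T\times\dots\times T$ and $T\times T^2\times\dots\times T^k$.
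\end{itemize}

\begin{lemma}\label{lem:periodic}
There are elements $t_p\in G$ with $t_p^p\in\Gamma$ such that $t_p\to t$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Put $H_1=G^0$, and $H_j=G_j$ for $j\ge2$. These form a decreasing sequence of closed connected normal subgroups with $[G,H_j]\subset H_{j+1}$, and $H_k$ is trivial. Each $\Gamma\cap H_j$ is cocompact in $H_j$. The exponential map of a connected nilpotent Lie group is a covering map. Hence there is a bounded subset $K_j$ of the Lie algebra of $H_j$ such that $H_j\Gamma=\exp(K_j)\Gamma$.

We construct $g_1,\dots,g_k\in G$ with $g_j^p\in H_j\Gamma$, starting from $g_1=t$. Given $g_j$, write $g_j^p=\exp(\xi_j)\gamma$ with $\xi_j\in K_j$ and $\gamma\in\Gamma$, and set
\[
g_{j+1}=\exp(-\xi_j/p)\,g_j.
\]
Since $H_j/H_{j+1}$ is central in $G/H_{j+1}$, we have $g_{j+1}^p\in H_{j+1}\exp(-\xi_j)g_j^p=H_{j+1}\gamma$. Take $t_p=g_k$. Then $t_p^p\in\Gamma$. Each of the $k-1$ correcting factors tends to the identity as $p\to\infty$, so $t_p\to t$.
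\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Proposition \ref{prop:nil}]
By \eqref{lip} and the continuity of $\Phi$, we may assume that the $F_i$ are continuous.

Consider the distribution of $(T^dx,T^{2d}x,\dots,T^{kd}x)$, where $x$ has law $\mu$ and $d$ is uniform in $\{1,\dots,N\}$. It is supported on $\widetilde X$, and each of its weak limits as $N\to\infty$ is invariant under the two maps in (N2). It therefore converges to $\widetilde\mu$. It follows that each marginal of $\widetilde\mu$ is $\mu$, and that
\begin{equation}\label{hp}
\Lambda(F_1,\dots,F_k)=\int_{\widetilde X}F_1\otimes\dots\otimes F_k\,d\widetilde\mu.
\end{equation}

Let $t_p$ be as in Lemma \ref{lem:periodic}. The point $t_p^w\Gamma$ depends only on $w$ modulo $p$. Let $\mu_p$ be the distribution of
\[
(t_p^{u+v}\Gamma,\ t_p^{u+2v}\Gamma,\ \dots,\ t_p^{u+kv}\Gamma)
\]
for $(u,v)$ uniform in $\F_p^2$. This measure is supported on $\widetilde X$, and is invariant under translation by $(t_p,\dots,t_p)$ and by $(t_p,t_p^2,\dots,t_p^k)$. Since $t_p\to t$, every weak limit of the $\mu_p$ is invariant under the two maps in (N2). Hence $\mu_p\to\widetilde\mu$.

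Define $f_{i,p}\colon\F_p\to[0,1]$ by $f_{i,p}(w)=F_i(t_p^w\Gamma)$. As $p\to\infty$, the mean of $f_{i,p}$ tends to $\delta_i$, and by \eqref{hp}
\[
\E_{u,v\in\F_p}\prod_{i=1}^kf_{i,p}(u+iv)\longrightarrow\Lambda(F_1,\dots,F_k).
\]
Corollary \ref{cor:finite} now gives the claim.
\end{proof}

This completes the proofs of Theorems \ref{thm:erg} and \ref{thm:main}.

\section{Obstructions}\label{sec:obs}

\subsection{Stable sets from subsets of the circle}

\begin{proposition}\label{prop:model}
There is a function $\phi\colon\N\to\T$ with the following properties. If $I\subset\T$ is a finite union of arcs, then $\phi^{-1}(I)$ is regular of density $|I|$. If $I_1,\dots,I_k$ are finite unions of arcs and $h_1,\dots,h_k\in\N$, then
\begin{equation}\label{model}
d\Big(\bigcap_{i=1}^k(\phi^{-1}(I_i)-h_i)\Big)=\int_\T\int_\T\prod_{i=1}^k1_{I_i}(s+h_it)\,ds\,dt.
\end{equation}
\end{proposition}

\begin{proof}
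For each $w$, the set of real $\tau$ with $\|\tau\log p\|\le1/w$ for all $p\le w$ has bounded gaps, by almost periodicity. We can therefore choose
\[
\lambda_j\in[j,2j],\qquad \tau_j\in[e^{3j^2/2},e^{3j^2/2}+j]\qquad(j\ge1)
\]
such that $\|\lambda_j\log p\|\to0$ and $\|\tau_j\log p\|\to0$ for each $p$. For $n\ge3$ put
\[
\theta(n)=\sqrt{\log n},\qquad J(n)=\big\lfloor\theta(n)+\{\lambda_{\lfloor\theta(n)\rfloor}\log n\}\big\rfloor,\qquad \phi(n)=\tau_{J(n)}\log n\bmod1,
\]
and set $\phi(1)=\phi(2)=0$. The purpose of $J$ is to make the passage from one frequency $\tau_j$ to the next gradual. We show that:
\begin{itemize}
\item[(a)] $\E_{n\le x}\|\phi(pn)-\phi(n)\|\to0$ for each $p$;
\item[(b)] for each $H$, the distribution of $(\phi(n+h))_{1\le h\le H}$ over $n\le x$ converges to that of $(s+ht)_{1\le h\le H}$, where $(s,t)$ is uniform on $\T^2$.
\end{itemize}
By dyadic decomposition, it is enough to prove both for the range $x<n\le2x$.

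For (a), it suffices to show that $J(pn)=J(n)$ for all but $o(x)$ of these $n$. Both $\theta(n)$ and $\theta(pn)$ equal $\theta(x)+o(1)$. For $j=\theta(x)+O(1)$, the numbers $\lambda_j\log n$ are asymptotically equidistributed modulo $1$, since $\lambda_j\asymp\sqrt{\log x}$. It follows that $\{\lambda_j\log pn\}=\{\lambda_j\log n\}+o(1)$ for all but $o(x)$ values of $n$.

Fix a small $\eta>0$. If $\|\theta(x)\|\ge\eta$, then $\lfloor\theta(pn)\rfloor=\lfloor\theta(n)\rfloor=\lfloor\theta(x)\rfloor$ for large $x$. The preceding remarks then give $J(pn)=J(n)$ with $o(x)$ exceptions. If instead $|\theta(x)-j|<\eta$ for an integer $j$, then $J(pn)=J(n)=j$ unless one of $\|\lambda_{j'}\log n\|$ and $\|\lambda_{j'}\log pn\|$, with $j'\in\{j-1,j\}$, is at most $2\eta$. This excludes $O(\eta x)$ values of $n$. Letting $\eta\to0$ proves (a).

For (b), note that $(x,2x]$ can be split into $O(\sqrt{\log x})$ intervals on each of which $J$ is constant. On any one of them, $\tau=\tau_{J(n)}$ has size $x^{3/2+o(1)}$. If $n$ and $n+H$ lie in the same interval, Taylor's formula gives
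\[
\phi(n+h)=\tau\log n+h\frac\tau n+o(1)\qquad(1\le h\le H).
\]
Fix $(a,b)\in\Z^2\setminus\{0\}$ and put $g(y)=a\tau\log y+b\tau/y$. On $[x,2x]$ we have $|g''|\asymp_{a,b}\tau/x^2$ if $a\ne0$, and $|g''|\asymp_b\tau/x^3$ if $a=0$. Van der Corput's estimate \cite[Theorem 5.9]{titch} bounds the sum of $e^{2\pi ig(n)}$ over a subinterval of $[x,2x]$ by $O(x\Delta^{1/2}+\Delta^{-1/2})$ when $|g''|\asymp\Delta$. In both cases this is at most $x^{3/4+o(1)}$. Summing over the intervals and applying Weyl's criterion, we see that $(\tau_{J(n)}\log n,\tau_{J(n)}/n)$ is asymptotically equidistributed in $\T^2$. This proves (b).

Formula \eqref{model} follows from (b). Let $A=\phi^{-1}(I)$. By (a), and since $\phi$ is equidistributed and $I$ has finite boundary, $A$ is stable. The variables $s+qht$, $1\le h\le H$, are uniform and pairwise independent. So (b) gives
\[
\lim_{x\to\infty}\E_{n\le x}\big|\E_{h\le H}1_A(n+qh)-|I|\big|^2=\frac{|I|-|I|^2}H,
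\]
which implies \eqref{ud}.
\end{proof}

\begin{corollary}\label{cor:forms}
Let $\ell_1,\dots,\ell_k$ be nonzero, pairwise non-proportional linear forms in two variables with integer coefficients. There are distinct $h_1,\dots,h_k\in\N$ with the following property. For any finite unions of arcs $I_1,\dots,I_k$, there are regular sets $A_i$ of densities $|I_i|$ such that
\[
d\Big(\bigcap_{i=1}^k(A_i-h_i)\Big)=\int_\T\int_\T\prod_{i=1}^k1_{I_i}(\ell_i(u,v))\,du\,dv.
\]
\end{corollary}

\begin{proof}
After a unimodular change of variables, $\ell_i=a_iu+b_iv$ with every $a_i\ne0$. Put $D=\prod_i|a_i|$ and $h_i=c+Db_i/a_i$, where $c$ is a large integer. The map $(s,t)\mapsto(u,v)=(s+ct,Dt)$ preserves Haar measure on $\T^2$, and it turns $\ell_i$ into $a_i(s+h_it)$. Apply Proposition \ref{prop:model} to the sets $\{w\in\T:a_iw\in I_i\}$, which have measures $|I_i|$.
\end{proof}

\subsection{Extremal examples}

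\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Apply Proposition \ref{prop:model} with $h_i=i$ and
\[
I_1=\{w:\|w\|\le\tfrac{\delta_1}2\},\qquad I_2=\{w:\|2w-\tfrac12\|\le\tfrac{\delta_2}2\},\qquad I_3=\{w:\|w\|\le\tfrac{\delta_3}2\}.
\]
The pair $(s+t,s+3t)$ is uniform on $\T^2$, and its two entries sum to $2(s+2t)$. So the integral in \eqref{model} equals $\sum_{m\in\Z}g(m+\frac12)$, where $g$ is the convolution on $\R$ of the indicator functions of the three intervals $[-\delta_i/2,\delta_i/2]$. The function $g$ is even and vanishes outside $(-\frac32,\frac32)$. By inclusion--exclusion, the integral is thus
\[
2g(\tfrac12)=\sum_{E\subset\{1,2,3\}}(-1)^{|E|}\Big(\frac\sigma2-\sum_{i\in E}\delta_i\Big)_+^2,\qquad\sigma=\delta_1+\delta_2+\delta_3-1.
\]
Since every $\delta_i\le1$, the terms with $|E|\ge2$ vanish. For the same reason, $\sigma/2>\delta_i$ can hold only when $\delta_i$ is strictly smaller than the other two densities. The sum therefore equals $\Phi(\delta_1,\delta_2,\delta_3)$, by \eqref{Phi}. For the last assertion, take $\delta_1+\delta_2+\delta_3=1$ and $A_i=\N$ for $3<i\le k$.

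(ii) For $k=3,4,6$ respectively, let $\ell_1,\dots,\ell_k$ be the first $k$ forms in the list
\[
u,\quad v,\quad u+v,\quad 2u+v,\quad 3u+v,\quad 3u+2v.
\]
These are the positive roots of the three irreducible root systems of rank two, written in terms of the simple roots. In each case the coefficients of the highest root $\ell_k$ sum to $k-1$.

The lines $\ell_i\in\Z$ cut the plane into triangles. The affine Weyl group permutes these triangles transitively \cite[Chapter 4]{humphreys}, and it preserves both area and the function $\min_i\|\ell_i\|$. One of the triangles is $\{u,v>0,\ \ell_k<1\}$. Inside it, the condition $\min_i\|\ell_i\|>\eps/2$ is equivalent to
\[
u,v>\eps/2,\qquad \ell_k<1-\eps/2.
\]
This region is empty if $\eps\ge2/k$. Otherwise it is a similar triangle, scaled by the factor $1-k\eps/2$. Now apply Corollary \ref{cor:forms} with $I_i=\{w:\|w\|>\eps/2\}$.

(iii) Let $K\ge2/\eps$ be an integer. By the pigeonhole principle, for every $(u,v)\in\T^2$ there is a nonzero $(a,b)\in\Z^2$ with $|a|,|b|<K$ and $\|au+bv\|\le K^{-2}$. Let $\ell_1,\dots,\ell_k$ be the primitive forms whose coefficients are less than $K$ in absolute value, taken up to sign. Let $I_i$ be the complement of the union of the sets $\{w:\|mw\|\le K^{-2}\}$, over those $m\ge1$ for which the coefficients of $m\ell_i$ are still less than $K$ in absolute value. Then $\prod_i1_{I_i}(\ell_i(u,v))$ vanishes identically.

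Each of the removed sets has measure $2K^{-2}$. There are fewer than $K$ of them for each $i$, and fewer than $2K^2$ in total. Hence $1-|I_i|\le\eps$ and $\sum_i(1-|I_i|)<4$, and Corollary \ref{cor:forms} applies.
\end{proof}

\subsection{Higher values of $k$}

For Theorem \ref{thm:equal} we need a covering in which the shifts are $1,\dots,k$ and the measure is shared evenly among them. Independent random arcs would give the next lemma with the bound $O((\log k)/k)$. We gain a little more by superposing many translated copies of the pigeonhole covering just used.

\begin{lemma}\label{lem:cover}
For all sufficiently large $k$ there are finite unions of arcs $U_1,\dots,U_k\subset\T$ with
\[
|U_i|\ll\frac{\log k}{k\log\log\log k},
\]
such that for every $(s,t)\in\T^2$ there is $1\le i\le k$ with $s+it\in U_i$.
\end{lemma}

\begin{proof}
Let $L$ be the largest integer with $L\cdot L!\le\sqrt{\log k}$. Then $\log L\sim\log\log\log k$, and we may assume $L\ge5$. Put
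\[
M=L!,\quad N=\Big\lfloor\frac k{3LM}\Big\rfloor,\quad B=LN,\quad\eta=\frac1{LB},\quad Q=\Big\lceil\frac{2\log k}{LM\log(L/4)}\Big\rceil.
\]
Let $\mathcal C$ consist of the $LM$ integers
\[
c=MB+c_1+MNc_2,\qquad1\le c_1\le M,\quad0\le c_2<L.
\]
They all lie in $[MB+1,2MB]$.

We first choose $\theta_{c,j}\in\T$, for $c\in\mathcal C$ and $1\le j\le Q$, so that for every $y\in\T$ there is a pair $(c,j)$ with
\begin{equation}\label{good}
\|b(y+\theta_{c,j})\|>\eta\qquad\text{for all }1\le b\le B.
\end{equation}
Choose them independently and uniformly at random. For fixed $y$, $c$ and $j$, the probability that $\|b(y+\theta_{c,j})\|\le2\eta$ for some $1\le b\le B$ is at most $4\eta B=4/L$. The probability that there is a multiple $y$ of $1/(LB^2)$ for which this happens for every $(c,j)$ is therefore at most
\[
LB^2(4/L)^{QLM}\le LB^2k^{-2}<1.
\]
Fix a choice for which there is no such multiple. Every point of $\T$ is within $\eta/B$ of a multiple of $1/(LB^2)$, so \eqref{good} follows.

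Let $U_i$ be the union of the sets
\begin{equation}\label{piece}
\{w\in\T:\|aw+b\theta_{c,j}\|\le\eta\}
\end{equation}
over all integers $1\le a\le L$, $|b|\le B$, $c\in\mathcal C$ and $1\le j\le Q$ such that $c+Mb/a=i$.

Given $(s,t)$, choose $(c,j)$ satisfying \eqref{good} for $y=Mt$. By the pigeonhole principle, there is a nonzero pair of integers $(a,b)$ with $0\le a\le L$, $|b|\le B$ and
\[
\|a(s+ct)+b(Mt+\theta_{c,j})\|\le\eta.
\]
By \eqref{good} we have $a\ne0$. The number $i=c+Mb/a$ is an integer in $[1,3MB]\subset[1,k]$, and the last inequality reads $\|a(s+it)+b\theta_{c,j}\|\le\eta$. Thus $s+it\in U_i$.

It remains to bound $|U_i|$. Fix $i$ and $a$. Then $c$ determines $b$, and $c$ must satisfy $c\equiv i\pmod{M/a}$ and $|c-i|\le MB/a$. The congruence leaves $a$ choices for $c_1$. For each of them, the inequality leaves at most $2L/a+1\le3L/a$ choices for $c_2$. So $U_i$ is a union of at most $3L^2Q$ sets \eqref{piece}, each of measure $2\eta$. Hence
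\[
|U_i|\le\frac{6Q}N\ll\frac{QLM}k\ll\frac1k\Big(\frac{\log k}{\log L}+\sqrt{\log k}\Big),
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Theorem \ref{thm:main} gives $c_k^*\le1-2/k$. For the other direction, take $U_i$ from Lemma \ref{lem:cover} and put $A_i=\phi^{-1}(\T\setminus U_i)$. By Proposition \ref{prop:model}, $A_i$ is regular of density $1-|U_i|$, and $(A_1-1)\cap\dots\cap(A_k-k)$ has density zero. Hence $c_k^*\ge1-\max_i|U_i|$.
\end{proof}

The functions $F_i=1-1_{U_i}$ on an irrational circle rotation give the same obstruction for the ergodic version.

\section{Proof of the application}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
It is shown in \cite[Section 6]{tt} that for $0<\gamma<1$ the sets
\[
\{n:P^+(n)<n^\gamma\}\qquad\text{and}\qquad\{n:P^+(n)>n^\gamma\}
\]
are stable and uniformly distributed in short intervals, with densities $\rho(1/\gamma)$ and $1-\rho(1/\gamma)$ respectively. Part (i) follows from Theorem \ref{thm:main}, with every $A_i$ equal to the second set.

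For (ii), let $e^{-2/k}<\gamma<\beta$. Since $e^{2/k}<2$, we have $1-\rho(1/\gamma)=\log(1/\gamma)<2/k$. Apply Theorem \ref{thm:main} with every $A_i$ equal to the first set. As $(n+k)^\gamma<n^\beta$ for large $n$, we obtain positive lower density, and lower logarithmic density at least $(1-\frac k2\log\frac1\gamma)^2$. Letting $\gamma\to\beta$ completes the proof.
\end{proof}

\end{document}
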